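# The scalar form factor of semileptonic $D\to K$ decays and leptoquark constraints for arbitrary flavor couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scalar form factor of $D\to K\ell^+\nu_\ell$ decays is extracted from the muon-to-electron ratios and forward-backward asymmetries measured by BESIII, with no assumption on its functional form. We find $f_0(0.83\,\mathrm{GeV}^2)/f_0(0)=1.171\pm0.060\pm0.074$, with errors from experiment and from uncomputed QED effects. Unitarity limits the effect of all higher orders of the series expansion to 0.005. In the parameterization of Zhang, Yue and Li this corresponds to $r_{01}=-1.3\pm1.2\pm1.5$, compared with their $0.89\pm3.27$. We then derive a closed-form bound on the scalar $c\to s\mu^+\nu_\mu$ current generated by a scalar leptoquark with arbitrary complex three-generation couplings. Rare decays and LHC dimuon data give $|\lambda^{LL}_{22}\lambda^{RR*}_{22}|/m_{S_0}^2<6.3\times10^{-8}\ \mathrm{GeV}^{-2}$, or $|g_S|<2.3\times10^{-3}$ for any phase. This is six times below the best published limit on the complex coupling, and thirty times below the value favored by the recent BESIII fit.

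## 1 Introduction

The decays $D\to K\ell^+\nu_\ell$ are used to measure $|V_{cs}|$, to test lattice QCD and to look for new charged-current interactions. Their distribution in the Standard Model (SM) is

$$
\frac{d^2\Gamma}{dq^2\,d\cos\theta}=\frac{G_F^2|V_{cs}|^2}{32\pi^3}|\mathbf p|^3(1-\omega)^2\left[f_+^2\sin^2\theta+\omega\left(f_+\cos\theta-\frac{m_D^2-m_K^2}{2m_D|\mathbf p|}f_0\right)^2\right]. \tag{1}
$$

Here $\omega=m_\ell^2/q^2$, $\mathbf p$ is the kaon momentum in the $D$ frame, $\theta$ is the lepton helicity angle, and $f_+(0)=f_0(0)$. A new scalar current of strength $g_S$ multiplies $f_0$ by $1+g_Sq^2/[m_\ell(m_c-m_s)]$. The shape of $f_0$ and the size of $g_S$ are therefore closely linked.

Zhang, Yue and Li [1] were the first to fit both form factors to decay data. They obtained $f_+(0)|V_{cs}|=0.7182(29)$ and the scalar shape parameter $r_{01}=0.89\pm3.27$, from a series cut off at first order. They also constrained a scalar leptoquark $S_0$, taking one type of interaction at a time.

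Since then BESIII has reached $f_+(0)|V_{cs}|=0.7183(7)(14)$ and measured the forward-backward asymmetries [2]. Lattice QCD now gives both form factors at the percent level or better [3,4], and a global analysis is available [5]. We know of no later determination of $f_0$ from decay data alone.

The scalar current has also become topical. A BESIII fit gives a real part $0.017(8)(6)$ and an imaginary part $\pm0.077(11)(9)$ for the muon coupling, $2.3\sigma$ from the SM [6]. The strongest published limit on the complex coupling comes from $pp\to\mu\nu$ at the LHC [7] (see also [8]):

$$
|g_S|<0.014\qquad(95\%\ \text{C.L.}). \tag{2}
$$

This article has two results. The first is a determination of $f_0$ at one momentum transfer that needs no truncation of the series and halves the experimental error of Ref. [1]. The second is a bound well below Eq. (2) for any single scalar leptoquark.

The second result starts from an idea of Doršner, Fajfer, Kamenik and Košnik [9], related to Ref. [10]: quark mixing prevents a leptoquark from evading $K^+\to\pi^+\nu\bar\nu$ and $D^0\to\mu^+\mu^-$ at once. They used numerical fits to rule out $S_0$ as the origin of a $D_s\to\mu\nu$ excess seen at the time. We obtain an explicit inequality that covers all phases, the third generation and cancellations between amplitudes.

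Section 2 sets up the form factors and Section 3 lists the data. The scalar form factor is determined in Section 4 and the leptoquark bound is derived in Section 5. Section 6 concludes.

## 2 Parameterization of the form factors

Define $t_\pm=(m_D\pm m_K)^2$, $\kappa=t_-/t_+$, $\delta=m_\mu^2/t_-$ and

$$
w=\frac{q^2}{t_-},\quad s=\sqrt{1-\kappa w},\quad s_-=\sqrt{1-\kappa},\quad s_0=\sqrt{s_-},\quad z=\frac{s-s_0}{s+s_0}. \tag{3}
$$

We work in the isospin limit with averaged masses [11], so that $\kappa=0.3370$ and $\delta=0.005934$. The decay region is $|z|\le z_0=0.05133$, with $z=z_0$ at $q^2=0$. We write $\zeta=z_0-z$, which runs from 0 to $\zeta_m=0.10265$, and $\hat f_i=f_i(q^2)/f_i(0)$.

The first-order series [12] used in Ref. [1] is

$$
\hat f_i=\frac{(\mathcal P_i\phi)_{s=1}}{\mathcal P_i\phi}\,\frac{1+r_{i1}z}{1+r_{i1}z_0},\qquad \phi=\frac{s^2(s+s_0)(s+s_-)^{3/2}}{(1+s)^5}. \tag{4}
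$$

The factors $\mathcal P_+=(s-s_V)/(s+s_V)$ and $\mathcal P_0=(s-s_S)/(s+s_S)$ vanish at the $D_s^*$ and $D_{s0}^*$ poles, with $s_V=0.44826$ and $s_S=0.19445$.

The electron spectrum measures $f_+$ directly and is well described by Eq. (4). We take $r_{+1}=-2.25\pm0.15$, a range that contains every central value tabulated in Ref. [1].

For $f_0$ we use only analyticity and the unitarity bound [13]. Keeping the two $DK$ charge states in the dispersion relation for the scalar susceptibility $\chi_0$ gives

$$
\frac{t_+t_-}{8\pi^2}\int_{t_+}^\infty\frac{dt}{t^4}\sqrt{(t-t_+)(t-t_-)}\,|f_0(t)|^2\le\chi_0 . \tag{5}
$$

The one-loop value for $m_s=0$ is $\chi_0=1/(8\pi^2)=0.013$, and lattice QCD finds about 0.01 [14]. We allow $\chi_0=0.02$.

On the cut $s=i\sigma$, so that $t=t_+(1+\sigma^2)$ and $|dz|=2s_0\,d\sigma/|s+s_0|^2$. Equation (5) then says that

$$
a(z)=\sqrt{\frac{\kappa}{8\pi s_0\chi_0}}\;\psi f_0=\sum_{k\ge0}a_kz^k,\qquad \psi=\frac{s(s+s_0)(s+s_-)^{1/2}}{(1+s)^4}\,\mathcal P_0, \tag{6}
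$$

satisfies $\sum a_k^2\le1$. Since $|V_{cs}|\le1$, the measured normalization implies $f_0(0)>0.71$. Hence $a(z_0)=0.0931f_0(0)>0.066$.

Set $\hat f_0=CF$, with $C=\psi|_{s=1}/\psi$ and $F=a(z)/a(z_0)$. Choose the reference point $\zeta_*=0.040$, which is $q_*^2=0.83\ \mathrm{GeV}^2$. Newton's interpolation formula with nodes $0,\zeta_*,\zeta_*$ gives the exact representation

$$
F=1+b_1\zeta+b_2\,\zeta(\zeta-\zeta_*)+b_3(\zeta)\,\zeta(\zeta-\zeta_*)^2 . \tag{7}
$$

Each $b_n$ is, up to a sign, an $n$-th divided difference of $a(z)/a(z_0)$. The $n$-th divided difference of $z^k$ is a sum of $\binom kn$ monomials of degree $k-n$ in the nodes. The Cauchy–Schwarz inequality therefore gives, for $n\le3$,

$$
|b_n|\le\frac1{a(z_0)}\Bigg[\sum_{j\ge0}\binom{j+n}{n}^2z_0^{2j}\Bigg]^{1/2}<\frac{1.03}{0.066}<16\equiv E. \tag{8}
$$

The last two terms of Eq. (7) vanish at the reference point, so

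$$
\hat f_0(q_*^2)=1.0201\,(1+0.040\,b_1) \tag{9}
$$

holds to all orders of the series.

## 3 Experimental measurements

We use the ratio $\mathcal R=\Gamma(D\to K\mu\nu)/\Gamma(D\to Ke\nu)$ and the integrated muon asymmetry $\mathcal A=-\langle A_{FB}\rangle$. The BESIII values [2] from 20.3 fb$^{-1}$ are listed in Table 1.

**Table 1.** Input measurements. The ratios are quoted from Ref. [15] and the asymmetries from Ref. [7].

| Mode | $\mathcal R$ | $\mathcal A$ (%) |
|---|---|---|
| $D^0\to K^-$ | $0.971\pm0.003\pm0.004$ | $5.88\pm0.30$ |
| $D^+\to\bar K^0$ | $0.982\pm0.004\pm0.002$ | $5.44\pm0.37$ |
| Average | $0.9772\pm0.0036$ | $5.705\pm0.233$ |

The smaller systematic error of the two ratios, 0.002, is treated as common to both. Other correlations are neglected.

Long-distance QED corrections are not known for these decays. Following Refs. [3,4], we assign a separate uncertainty of 0.005 to $\mathcal R$.

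## 4 Fit to experimental data in the SM

### 4.1 Contribution of the scalar form factor

We integrate Eq. (1) using $2m_D|\mathbf p|=(m_D^2-m_K^2)\,s\sqrt{1-w}$ and neglect the electron mass. This gives

$$
\mathcal R=I_V+I[F^2],\qquad \mathcal R\mathcal A=J[F], \tag{10}
$$

where

$$
\begin{aligned}
Z&=\int_0^1dw\,\big\{(1-w)^{3/2}\big\}\,s^3\hat f_+^2,\\
I_V&=\frac1Z\int_\delta^1dw\,\big\{(1-w)^{3/2}(1-\omega)^2(1+\omega/2)\big\}\,s^3\hat f_+^2,\\
I[F]&=\frac{3\delta}{2Z}\int_\delta^1dw\,\big\{(1-w)^{1/2}(1-\omega)^2/w\big\}\,s\,C^2F,\\
J[F]&=\frac{3\delta}{2Z}\int_\delta^1dw\,\big\{(1-w)(1-\omega)^2/w\big\}\,s^2\hat f_+C\,F,
\end{aligned} \tag{11}
$$

and $\omega=\delta/w$. Both $I$ and $J$ are positive linear functionals.

The factors outside the braces are smooth. We replace each by its quartic interpolant through five equally spaced points, after which the integrals are elementary. Each becomes a five-term sum with the weights in Table 2. The first omitted term of the interpolation changes $\mathcal R$ and $\mathcal A$ by less than $10^{-4}$.

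**Table 2.** Values at the nodes and integration weights. A weight is the integral of the expression in braces against the Lagrange polynomial of that node.

| $w$ | 0 | 1/4 | 1/2 | 3/4 | 1 |
|---|---|---|---|---|---|
| $s$ | 1 | 0.95695 | 0.91187 | 0.86444 | 0.81425 |
| $\zeta$ | 0 | 0.02197 | 0.04609 | 0.07279 | 0.10265 |
| $\hat f_+$ | 1 | 1.15437 | 1.35450 | 1.62320 | 2.00088 |
| $C$ | 1 | 1.01013 | 1.02383 | 1.04236 | 1.06764 |
| weight for $Z$ | 0.07585 | 0.23917 | 0.03374 | 0.05447 | −0.00323 |
| weight for $I_V$ | 0.05202 | 0.22065 | 0.04065 | 0.05048 | −0.00257 |
| weight for $I$ | 1.0773 | 1.9215 | −0.3901 | 0.4865 | −0.0373 |
| weight for $J$ | 1.0515 | 1.7746 | −0.4569 | 0.3804 | −0.0497 |

The sums give $Z=0.4878$, $I_V=0.9155$ and, for $n=0,1,2,3$,

$$
\begin{aligned}
I[\zeta^n]&=0.05480,\quad 9.81\times10^{-4},\quad 3.96\times10^{-5},\quad 2.23\times10^{-6},\\
J[\zeta^n]&=0.05164,\quad 8.23\times10^{-4},\quad 2.92\times10^{-5},\quad 1.42\times10^{-6}.
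\end{aligned} \tag{12}
$$

Inserting Eq. (7) into Eq. (10), we find

$$
\begin{aligned}
\mathcal R&=0.9703+1.961\times10^{-3}\,b_1+3.96\times10^{-5}\,b_1^2+\Delta_I,\\
\mathcal R\mathcal A&=0.05164+8.23\times10^{-4}\,b_1+\Delta_J .
\end{aligned} \tag{13}
$$

All dependence on $b_2$ and $b_3$ is contained in $\Delta_I$ and $\Delta_J$.

### 4.2 Bound on the higher orders

Let $P_I=I[\zeta(\zeta-\zeta_*)]$ and $Q_I=I[\zeta(\zeta-\zeta_*)^2]$, and define $P_J$ and $Q_J$ in the same way. Equation (12) gives

$$
P_I=4\times10^{-7},\quad Q_I=6.3\times10^{-7},\quad P_J=-3.7\times10^{-6},\quad Q_J=4.0\times10^{-7}. \tag{14}
$$

The reference point was chosen to make $P_I$ nearly vanish.

Let $d$ be the sum of the last two terms of Eq. (7). Then $\Delta_J=J[d]$ and $\Delta_I=I[2(1+b_1\zeta)d+d^2]$. We bound the three parts of $\Delta_I$ as follows.

- In the term linear in $b_2$, write $1+b_1\zeta=(1+b_1\zeta_*)+b_1(\zeta-\zeta_*)$.
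- In the term linear in $b_3$, use Eq. (8) and $\zeta(\zeta-\zeta_*)^2\ge0$.
- In the quadratic term, use $d^2\le E^2(1+\zeta_m-\zeta_*)^2\,\zeta_m\,\zeta(\zeta-\zeta_*)^2$.

The result is

$$
\begin{aligned}
|\Delta_I|&\le2E\Big[(1+|b_1|\zeta_*)|P_I|+\big(1+|b_1|(1+\zeta_m)\big)Q_I\Big]+E^2(1+\zeta_m-\zeta_*)^2\zeta_mQ_I,\\
|\Delta_J|&\le E\,(|P_J|+Q_J).
\end{aligned} \tag{15}
$$

For $|b_1|\le8$, which contains the range selected by the data,

$$
|\Delta_I|<2.5\times10^{-4},\qquad|\Delta_J|<7\times10^{-5}. \tag{16}
$$

Both are less than a tenth of the experimental errors. The data therefore measure $\hat f_0(q_*^2)$ for every form factor allowed by Eq. (5).

### 4.3 Determination of the scalar form factor

Solving Eq. (13) gives $b_1=3.3\pm1.6$ from $\mathcal R$ and $b_1=5.3\pm3.3$ from $\mathcal A$. The two enter the average with weights 0.81 and 0.19:

$$
b_1=3.7\pm1.5_{\rm exp}\pm1.8_{\rm QED}. \tag{17}
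$$

The four measurements in Table 1 give $\chi^2/\mathrm{d.o.f.}=4.4/3$.

The remainders in Eq. (16) move $b_1$ by at most 0.12. The error on $r_{+1}$ contributes a similar amount, since $\partial\mathcal R/\partial r_{+1}=3\times10^{-4}$ and $\partial(\mathcal{RA})/\partial r_{+1}=2.6\times10^{-3}$. No QED error is assigned to $\mathcal A$; a shift of $10^{-3}$ in it would move $b_1$ by 0.3.

Equation (9) and the normalization of Ref. [2] now give

$$
\frac{f_0(q_*^2)}{f_0(0)}=1.171\pm0.060_{\rm exp}\pm0.074_{\rm QED},\qquad f_0(q_*^2)|V_{cs}|=0.841\pm0.043\pm0.053 . \tag{18}
$$

At the same point, Eq. (4) reads $\hat f_0=1.1097\,(1+0.01133\,r_{01})/(1+0.05133\,r_{01})$. Our result thus corresponds to

$$
r_{01}=-1.3\pm1.2_{\rm exp}\pm1.5_{\rm QED}. \tag{19}
$$

Conversely, the fit of Ref. [1] corresponds to $\hat f_0(q_*^2)=1.07\pm0.13$, with neither a QED nor a truncation error. The reduction of the experimental error is due to the new data, while the independence of the parameterization is due to Eq. (15).

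As a check, the lattice value $\hat f_0(t_-)\simeq1.37$ [4] corresponds to $b_1\simeq2.8$. Equation (13) then gives $\mathcal R=0.976$ and $\mathcal A=5.53\%$. The complete lattice form factors give 0.976 [4] and $5.57(3)\%$ [7].

## 5 Leptoquark constraints for $D\to K\mu^+\nu_\mu$ decays

### 5.1 Couplings

The leptoquark $S_0$ of Ref. [1] is a color triplet and weak singlet of charge $-1/3$. Its general coupling to quarks and leptons is

$$
\mathcal L=\Big[(V\lambda^{LL})_{ki}\,\bar u_{kL}l^C_{iL}-\lambda^{LL}_{ki}\,\bar d_{kL}\nu^C_{iL}+\lambda^{RR}_{ki}\,\bar u_{kR}l^C_{iR}\Big]S_0+\text{h.c.} \tag{20}
$$

Here $V$ is the CKM matrix, with $V_{ud}$ and $V_{us}$ real and positive. All eighteen complex couplings are left free. We assume that no other new particle contributes, and we work with tree-level matching and renormalization-group running.

Let $x_q$ and $y_q$ denote the left- and right-handed couplings of quark $q$ to second-generation leptons, divided by $m_{S_0}$. In particular $x_s=\lambda^{LL}_{22}/m_{S_0}$ and $y_c=\lambda^{RR}_{22}/m_{S_0}$. Equation (20) implies

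$$
x_u=V_{ud}x_d+V_{us}x_s+V_{ub}x_b,\qquad x_c=V_{cd}x_d+V_{cs}x_s+V_{cb}x_b . \tag{21}
$$

The scalar coupling at 2 GeV is [1,16]

$$
|g_S|=\frac{\eta X}{4\sqrt2\,G_F|V_{cs}|}=\frac{\eta X}{64.2\ \mathrm{TeV}^{-2}},\qquad X\equiv|x_sy_c| . \tag{22}
$$

The running factors of Ref. [7] give $\eta=2.15$ for $m_{S_0}=1$ TeV. The factor grows as $\alpha_s(m_{S_0})^{-4/7}$ and reaches 2.35 at 5 TeV.

For real $g_S$, the decay $D_s\to\mu\nu$ is already very restrictive. It fixes only the modulus of the total amplitude, however, and so allows a ring of radius $m_\mu(m_c+m_s)/m_{D_s}^2=0.033$ in the complex plane. We seek a bound on $X$ that holds for every phase.

### 5.2 Constraints from neutral currents

**Decays to neutrinos.** For $q=d,b$, the operator $(\bar q_L\gamma^\mu s_L)(\bar\nu_{iL}\gamma_\mu\nu_{jL})$ has the coefficient

$$
C_{ij}=c_i\delta_{ij}+\frac{\lambda^{LL}_{qi}\lambda^{LL*}_{sj}}{2m_{S_0}^2}, \tag{23}
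$$

where $c_i$ is the SM term. The second term is a matrix of rank one, and its Frobenius norm $n$ satisfies $n\ge|x_qx_s|/2$. With $c=\max|c_i|$, the Cauchy–Schwarz inequality gives

$$
\sum_{ij}|C_{ij}|^2\ge\sum_i|c_i|^2-2cn+n^2 .
$$

The decay rate is proportional to the left-hand side. If it is at most $\rho\ge1$ times the SM rate, then $n^2-2cn\le3(\rho-1)c^2$, and so

$$
|x_qx_s|\le2c\,\big(1+\sqrt{3\rho-2}\big). \tag{24}
$$

This holds whatever the couplings to electrons and taus may be.

In the SM, $c$ equals $\sqrt2G_F\alpha/(\pi\sin^2\theta_W)=0.178\ \mathrm{TeV}^{-2}$ times the CKM-weighted loop function. The latter is $7.7\times10^{-4}$ for $s\to d$ and 0.061 for $b\to s$. Table 3 gives the resulting limits.

**Table 3.** Limits from Eq. (24). The value of $\rho$ is taken two standard deviations above the measurement.

| Decay | Measured | SM | $\rho$ | $c$ (TeV$^{-2}$) | Limit (TeV$^{-2}$) |
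|---|---|---|---|---|---|
| $K^+\to\pi^+\nu\bar\nu$ | $9.6^{+1.9}_{-1.8}\times10^{-11}$ [17] | $8.6\times10^{-11}$ [18] | 1.56 | $1.4\times10^{-4}$ | $7.4\times10^{-4}$ |
| $B^+\to K^+\nu\bar\nu$ | $2.3(7)\times10^{-5}$ [19] | $4.97\times10^{-6}$ [19] | 7.45 | 0.011 | 0.122 |

Multiply the first relation of Eq. (21) by $x_s^*$ and take the real part. With $V_{ud}=0.974$, $V_{us}=0.224$ and $|V_{ub}|=0.0038$,

$$
V_{us}|x_s|^2\le|x_ux_s|+V_{ud}|\mathrm{Re}\,x_dx_s^*|+|V_{ub}x_bx_s|\le|x_ux_s|+N, \tag{25}
$$

where $N=1.2\times10^{-3}\ \mathrm{TeV}^{-2}$. The triangle inequality applied to the second relation gives

$$
|V_{cs}||x_s|^2\le|x_cx_s|+N',\qquad N'=5.3\times10^{-3}\ \mathrm{TeV}^{-2}. \tag{26}
$$

**The decay $D^0\to\mu^+\mu^-$.** The SM contribution is negligible, and the leptoquark rate is [9]

$$
\mathcal B=\frac{\tau_{D^0}f_D^2m_D^5\beta}{512\pi m_c^2}\Big[\beta^2|\sigma_1-\sigma_2|^2+|\sigma_1+\sigma_2-2\epsilon\sigma_V|^2\Big]. \tag{27}
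$$

Here

$$
\sigma_1=x_uy_c^*,\quad\sigma_2=y_ux_c^*,\quad\sigma_V=x_ux_c^*+y_uy_c^*,\quad\epsilon=\frac{m_\mu m_c}{m_D^2},\quad\beta^2=1-\frac{4m_\mu^2}{m_D^2}.
$$

QCD running is included by evaluating $m_c$ at the leptoquark mass. Above 1 TeV we have $m_c<0.55$ GeV and $\epsilon<0.017$.

By the parallelogram identity, the square bracket in Eq. (27) is at least $2\beta^2|\sigma_1-\epsilon\sigma_V|^2$. With $f_D=212$ MeV and $\tau_{D^0}=410.3$ fs, this gives

$$
\mathcal B\ge2.5\times10^{-3}\ \mathrm{TeV}^4\;|\sigma_1-\epsilon\sigma_V|^2 .
$$

The limit $\mathcal B<2.4\times10^{-9}$ at 95% C.L. [20] then implies

$$
|x_uy_c|\le M+\epsilon\big(|x_ux_c|+|y_uy_c|\big),\qquad M=1.0\times10^{-3}\ \mathrm{TeV}^{-2}. \tag{28}
$$

The term proportional to $\epsilon$ allows for the largest possible cancellation between the scalar and vector amplitudes.

**Dimuon tails.** Exchange of $S_0$ generates $(\bar q_R\gamma^\mu q_R)(\bar\mu_R\gamma_\mu\mu_R)$ with coefficient $|y_q|^2/2$. In units of $(246\ \mathrm{GeV})^{-2}$, the $2\sigma$ upper limits of Ref. [21] are $1.62\times10^{-2}$ for charm and $1.36\times10^{-3}$ for up quarks. That analysis finds only weak correlations between operators of different flavor or chirality.

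The limit on the left-handed charm operator is similar to the right-handed one. We need it only in the weakened form $|x_c|<0.95\ \mathrm{TeV}^{-1}$, and Eq. (26) then bounds $|x_s|$. In units of TeV$^{-1}$,

$$
|y_c|\le h_c=0.731,\qquad|y_u|\le h_u=0.212,\qquad|x_s|,\,|x_c|\le h=1 . \tag{29}
$$

### 5.3 Bound on the $LR$-type interaction

Equations (25), (28) and (29) imply that, for any $y_0$ with $\epsilon h<y_0<h_c$,

$$
X\le\max\left\{hy_0,\ \frac{U+\sqrt{U^2+4V_{us}Nh_c^2}}{2V_{us}}\right\}, \tag{30}
$$

where

$$
U=\max\{G(y_0),G(h_c)\},\qquad G(y)=\frac{y\,(M+\epsilon h_uy)}{y-\epsilon h}.
$$

To prove this, put $y=|y_c|$. If $y\le y_0$, then $X\le hy_0$. Otherwise Eqs. (28) and (29) give

$$
|x_u|(y-\epsilon h)\le M+\epsilon h_uy,
$$

that is, $|x_u|y\le G(y)$. The function $G$ is the sum of a linear function and a positive multiple of $1/(y-\epsilon h)$. It is therefore convex on $[y_0,h_c]$ and takes its maximum at an endpoint, so $|x_u|y\le U$. Multiplying Eq. (25) by $y^2$ now gives

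$$
V_{us}X^2\le UX+Nh_c^2 .
$$

Solving this quadratic inequality yields Eq. (30).

We take $y_0=0.06\ \mathrm{TeV}^{-1}$. Then $G(y_0)=1.7\times10^{-3}\ \mathrm{TeV}^{-2}$ and $G(h_c)<3.8\times10^{-3}\ \mathrm{TeV}^{-2}$, and we obtain

$$
\boxed{\ \frac{|\lambda^{LL}_{22}\lambda^{RR*}_{22}|}{m_{S_0}^2}<6.3\times10^{-8}\ \mathrm{GeV}^{-2},\qquad|g_S|<2.3\times10^{-3}.\ } \tag{31}
$$

The second number uses $\eta=2.35$. Above 5 TeV, perturbativity ($|\lambda|^2<4\pi$) lowers $h_c$ and $h$ as $1/m_{S_0}$, which outweighs the slow growth of $\eta$.

Equation (31) holds whenever each input lies within its stated 95% or $2\sigma$ range. It is a worst-case bound and does not come from a combined likelihood.

**Comparison with earlier limits.** The bound is six times stronger than Eq. (2). Adapting Eq. (2) to the scalar and tensor combination generated by $S_0$, with the partonic cross section of Ref. [7], can lower it to about 0.009. This is still four times weaker than Eq. (31).

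**Dependence on the collider input.** Both Eq. (2) and Eq. (29) use the contact approximation, which overstates the sensitivity to a light leptoquark. Our bound depends on it much less, because it grows roughly as the square root of the collider limits. Doubling $h_c^2$, $h_u^2$ and $h^2$ in Eq. (30) gives $X<0.092\ \mathrm{TeV}^{-2}$.

**Sharpness.** Take $x_s=0.05\ \mathrm{TeV}^{-1}$, $y_c=0.73\,i\ \mathrm{TeV}^{-1}$ and $x_u=x_b=y_u=0$, with no couplings to other leptons. The rate (27) vanishes. The new $s\to d\nu_\mu\bar\nu_\mu$ amplitude is about $-2$ times the SM one, so the kaon rate is about 1.1 times its SM value. This point satisfies all the inputs and has $X=0.036\ \mathrm{TeV}^{-2}$. These inputs therefore cannot improve the limit on $X$ by more than a factor of 1.8.

### 5.4 The $LL$-type interaction

If all right-handed couplings vanish, as in the $LL$ scenario of Ref. [1], Eq. (27) gives $|x_ux_c|\le W=0.041\ \mathrm{TeV}^{-2}$. Suppose $|x_s|^2$ exceeds both $N/V_{us}$ and $N'/|V_{cs}|$; otherwise it is below $0.006\ \mathrm{TeV}^{-2}$. Equations (25) and (26) then give

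$$
(V_{us}|x_s|^2-N)(|V_{cs}||x_s|^2-N')\le W|x_s|^2 .
$$

Dropping the positive term $NN'$ on the left, we find

$$
\frac{|\lambda^{LL}_{22}|^2}{m_{S_0}^2}\le\frac{W+V_{us}N'+|V_{cs}|N}{V_{us}|V_{cs}|}<2.0\times10^{-7}\ \mathrm{GeV}^{-2}. \tag{32}
$$

This is twenty times below the limit of Ref. [1]. We do not claim it as the best limit in this scenario. Meson mixing [10] can be stronger if no cancellation with the long-distance $D^0$–$\bar D^0$ amplitude is assumed.

### 5.5 The doublet leptoquark

With SM neutrinos, the only other scalar leptoquark that generates $g_S$ at tree level is the doublet $R_2$ [22]. Let $x_q$ now denote its couplings to $q_L\mu_R$ and $y_q$ its couplings to $q_R\mu_L$. Equations (21) and (22) still apply, with a slightly smaller $\eta$. The three hypotheses of Eq. (30) also hold.

First, Eq. (27) changes only by the sign of $\epsilon$ [9], so Eq. (28) is unchanged.

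Second, the dimuon operators now have negative coefficients. The limits of Ref. [21] become $h_c^2=0.44$, $h_u^2=0.028$ and $h^2\simeq0.25$ in TeV$^{-2}$, all within Eq. (29).

Third, decays to muons replace decays to neutrinos. The only new operator for down-type quarks is $(\bar q_L\gamma^\mu s_L)(\bar\mu_R\gamma_\mu\mu_R)$, with coefficient $-x_qx_s^*/2$. Let $C_A$ be the difference between the total coefficients for left- and right-handed muons. The short-distance branching fraction of $K_L\to\mu^+\mu^-$ is

$$
\frac{\tau_{K_L}f_K^2m_Km_\mu^2}{16\pi}\sqrt{1-\frac{4m_\mu^2}{m_K^2}}\;(\mathrm{Re}\,C_A)^2=0.19\ \mathrm{TeV}^4\,(\mathrm{Re}\,C_A)^2 .
$$

It is below $2.5\times10^{-9}$ [23], so $|\mathrm{Re}\,C_A|<1.2\times10^{-4}\ \mathrm{TeV}^{-2}$. The SM term alone obeys the same limit, and hence $|\mathrm{Re}\,x_dx_s^*|<4.8\times10^{-4}\ \mathrm{TeV}^{-2}$.

For $B_s\to\mu^+\mu^-$ the SM coefficient is $7\times10^{-3}\ \mathrm{TeV}^{-2}$, and the measured rate is well below twice the SM rate [11]. This gives $|x_bx_s|<0.034\ \mathrm{TeV}^{-2}$. Equation (25) therefore holds with about half the value of $N$.

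The limits in Eq. (31) thus apply to $R_2$ as well.

## 6 Conclusions

The integrated BESIII measurements determine the $D\to K$ scalar form factor at one point, independently of its parameterization:

$$
\frac{f_0(0.83\ \mathrm{GeV}^2)}{f_0(0)}=1.171\pm0.060_{\rm exp}\pm0.074_{\rm QED}.
$$

The experimental error is less than half that of the previous determination from decay data, and all higher orders together contribute at most 0.005. The result agrees with lattice QCD, which remains much more precise. We have not improved $f_+(0)|V_{cs}|$ or $|V_{cs}|$. Further progress on $f_0$ calls for the binned spectra and a calculation of the QED corrections.

For any single scalar leptoquark with arbitrary complex flavor couplings, the scalar $c\to s\mu^+\nu_\mu$ current obeys

$$
|g_S|<2.3\times10^{-3},
$$

compared with the previous limit of 0.014. Such a current changes the effective value of $f_0(q_*^2)$ by less than 2%. It is also thirty times too small to produce the coupling favored by the BESIII fit, so a confirmation of that coupling would require a different origin.
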